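\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,cite}

\begin{document}

\begin{center}
{\Large\bf Relativistic models of isolated rotating magnetars with mixed magnetic fields: Solution by quadratures}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find by quadratures the general stationary and axisymmetric solution of the Einstein-Maxwell-hydrodynamic equations for the anisotropic fluid of Yazadjiev's magnetar models, with rotation and with mixed poloidal and toroidal magnetic field. We use it to build asymptotically flat magnetars without surface layers. Near a background star with arbitrary equation of state, these models have positive pressure and obey the dominant energy condition. They can be made rigidly rotating and perfectly conducting below an arbitrarily thin envelope. We also give an explicit interior solution with mixed field and exactly isotropic pressure, and compute its surface ellipticity.
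\end{abstract}

\section{Introduction}

Magnetars are neutron stars whose activity is powered by magnetic fields of $10^{14}$--$10^{15}$ G or more \cite{DT}. They rotate, their field is dipolar at large distances, and their interior is expected to contain a strong toroidal component. A relativistic model should reproduce all three features. The third is the hardest to include, because a mixed field destroys the circularity of spacetime and the metric loses its block-diagonal form \cite{GB}.

Most models are numerical \cite{BBGN,Uryu} or perturbative \cite{IS}; the two approaches are compared in \cite{Chat}. Existence theorems are available for Newtonian magnetic stars \cite{JSW} and for weakly relativistic rotating stars without magnetic field \cite{HM}.

An approach through exact solutions is due to Yazadjiev \cite{Y}. He allowed the azimuthal pressure to differ from the meridional one, and showed how to magnetize a static star with one free function of one variable. His solutions are static and purely poloidal, and he left rotation and mixed fields as open problems. Moreover, his explicit star lies in a Schwarzschild-Melvin universe, which is not asymptotically flat. Stelea, Dariescu and Dariescu \cite{SDD} extended the method to anisotropic backgrounds, again with static metrics and poloidal fields. Without magnetic field, Hern\'andez-Pastora, Herrera and Mart\'{\i}n \cite{HHM} constructed sources for the Weyl and Kerr metrics. They prescribe all the metric functions, so their matter has three unequal pressures and a meridional shear stress.

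In this paper we keep the matter model of \cite{Y}, with its single anisotropic stress, and remove the three restrictions. Section 2 gives the general solution with rotation and mixed field. It depends on four functions of two variables and contains the solutions of \cite{Y}. Section 3 turns it into isolated stars with a prescribed exterior. In Section 4 we use the toroidal field to cancel the anisotropy altogether.

\section{Setting of the problem and general solution}

We consider the equations
\begin{equation}\label{EM}
G_{\mu\nu}=8\pi\left(T_{\mu\nu}+T^{EM}_{\mu\nu}\right),\qquad dF=0,\qquad \nabla_\nu F^{\mu\nu}=4\pi J^\mu ,
\end{equation}
where $4\pi T^{EM}_{\mu\nu}=F_{\mu\alpha}F_\nu{}^\alpha-\frac14F^2g_{\mu\nu}$. All fields are invariant under the commuting Killing vectors $\xi=\partial_t$ and $\eta=\partial_\phi$. The matter is described by
\begin{equation}\label{T}
T_{\mu\nu}=(\rho+p)v_\mu v_\nu+pg_{\mu\nu}+\sigma e_\mu e_\nu ,
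\end{equation}
where the 4-velocity $v$ and the vector $e$ form an orthonormal basis of the plane spanned by $\xi$ and $\eta$. For a static star this is the tensor of \cite{Y}. As in that paper, $\rho,p,\sigma$ and $J$ are among the unknowns. The last equation in (\ref{EM}) determines $J$, and the Euler equation follows from the Bianchi identity.

We do not assume circularity. The metric is
\begin{equation}\label{g}
g=\lambda_{ab}\Theta^a\Theta^b+h=-e^{2\nu}(\Theta^t)^2+W^2e^{-2\nu}(\Theta^\phi-\omega\Theta^t)^2+h,
\end{equation}
with $a,b\in\{t,\phi\}$, $\Theta^t=dt+C^t$ and $\Theta^\phi=d\phi+C^\phi$. Here $h$ is a metric and $C^a$ are 1-forms on the 2-dimensional space of orbits. We denote the covariant derivative and the area form of $h$ by $D_i$ and $\epsilon$, and put
\begin{equation}\label{twist}
dC^a=f^a\epsilon,\qquad f_a=\lambda_{ab}f^b,\qquad K_a=Wf_a,\qquad f^2=f^af_a .
\end{equation}
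The scalar $F(\xi,\eta)$ is constant, and it is zero because $\eta$ vanishes on the axis. Hence the general solution of $dF=0$ is locally
\begin{equation}\label{F}
F=dA_a\wedge\Theta^a+\frac{I}{W}\,\epsilon,\qquad (A_t,A_\phi)=(\Psi,\Phi).
\end{equation}
The function $\Phi$ is the poloidal flux and $I/W$ is the toroidal field.

In the coframe $(\Theta^a,dx^i)$ the Ricci tensor is given by the standard reduction formulas for two commuting Killing vectors \cite{Geroch},
\begin{align}
R^a{}_b&=-\frac1{2W}D^i\left(W\lambda^{ac}D_i\lambda_{cb}\right)+\frac12f^af_b,\qquad
R_{ai}=\frac1{2W}\epsilon_{ij}D^jK_a,\nonumber\\
R_{ij}&=\frac12\left({\cal R}(h)-f^2\right)h_{ij}-D_iD_j\ln W-\frac14{\rm tr}\left(\lambda^{-1}D_i\lambda\,\lambda^{-1}D_j\lambda\right).\label{Ric}
\end{align}
With $P=\lambda^{ab}D^iA_aD_iA_b$, the field (\ref{F}) gives
\begin{align}
8\pi (T^{EM})^a{}_b&=2\lambda^{ac}D^iA_cD_iA_b-\left(P+\frac{I^2}{W^2}\right)\delta^a_b,\qquad
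8\pi T^{EM}_{ai}=-\frac{2I}{W}\epsilon_{ij}D^jA_a,\nonumber\\
8\pi T^{EM}_{ij}&=2\lambda^{ab}D_iA_aD_jA_b-\left(P-\frac{I^2}{W^2}\right)h_{ij}.\label{TEM}
\end{align}
The tensor $T=G/8\pi-T^{EM}$ has the form (\ref{T}) if and only if $T_{ai}=0$, $T_{ij}$ is proportional to $h_{ij}$, and $T^a{}_b$ has a timelike eigenvector. We take these conditions in turn.

The first condition reads
\begin{equation}\label{K}
dK_a=-4I\,dA_a .
\end{equation}
It is solved by a line integral precisely when $dI\wedge d\Phi=dI\wedge d\Psi=0$. This is the familiar requirement that $I$ be constant on flux surfaces \cite{IS}.

The second condition involves neither $I$ nor $K_a$, since they enter $R_{ij}$ and $T^{EM}_{ij}$ only through multiples of $h_{ij}$. Put $\hat h=e^{2\nu}h$. The Hessians of $W$ with respect to $h$ and $\hat h$ satisfy $DDW=\hat D\hat DW+2\,d\nu\,dW$ up to a multiple of $h$, and
\[
\tfrac14{\rm tr}(\lambda^{-1}d\lambda)^2=(d\ln W)^2-2\,d\nu\,d\ln W+2\,d\nu^2-\tfrac12W^2e^{-4\nu}d\omega^2 .
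\]
The condition therefore becomes
\begin{equation}\label{TF}
\hat D_i\hat D_jW+Ws_{ij}\ \propto\ \hat h_{ij},
\end{equation}
where
\begin{equation}\label{s}
s=2\,d\nu^2-\frac12W^2e^{-4\nu}d\omega^2+\frac{2e^{2\nu}}{W^2}d\Phi^2-2e^{-2\nu}(d\Psi+\omega\,d\Phi)^2 .
\end{equation}

In the usual conformal coordinates, (\ref{TF}) gives two equations for one conformal factor, and their integrability condition is a nonlinear partial differential equation. We avoid this condition by giving up conformal coordinates. Where $dW\neq0$ we take $W$ as one coordinate and a function $Z$ with orthogonal gradient as the other:
\begin{equation}\label{h}
h=e^{2\gamma-2\nu}\left(dW^2+q^2dZ^2\right).
\end{equation}
Weyl's coordinates are the case $q=1$. The $WW$, $WZ$ and $ZZ$ components of $\hat D\hat DW$ are $-\partial_W\gamma$, $-\partial_Z\gamma$ and $q^2\partial_W(\gamma+\ln q)$. Thus (\ref{TF}) is equivalent to
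\begin{equation}\label{gq}
\partial_Z\gamma=Ws_{WZ},\qquad \partial_W(2\gamma+\ln q)=W\left(s_{WW}-q^{-2}s_{ZZ}\right).
\end{equation}
In terms of $N=q^2e^{4\gamma}$ the second equation is linear, $\partial_WN=2W(s_{WW}N-e^{4\gamma}s_{ZZ})$. The components of $s$ contain neither $\gamma$ nor $N$, so
\begin{align}
\gamma&=\gamma_*(W)+W\int_{Z_*}^Zs_{WZ}\,dZ',\nonumber\\
N&=e^{L}\left[N_*(Z)-2\int_{W_*}^We^{4\gamma-L}s_{ZZ}\,W'dW'\right],\qquad L=2\int_{W_*}^Ws_{WW}\,W'dW',\label{quad}
\end{align}
with arbitrary functions $\gamma_*$ and $N_*$. This is an axisymmetric analogue of the known linearization of the isotropy condition for static fluid spheres \cite{Lake}. Since $G^i{}_i=-R^a{}_a$, the pressure is
\begin{equation}\label{p}
16\pi p=e^{2\nu-2\gamma}\frac{\partial_Wq}{Wq}-\frac{2I^2}{W^2}-\frac{f^2}{2}.
\end{equation}

The third condition is algebraic. Let $E$, $Q$ and $S$ be the energy density, azimuthal momentum density and azimuthal stress of $T$ for the observer moving along $\xi+\omega\eta$. They follow from (\ref{Ric}) and (\ref{TEM}) by differentiation. A timelike eigenvector exists if and only if
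\begin{equation}\label{eig}
Q=0\qquad\text{or}\qquad 2|Q|<|E+S| .
\end{equation}
If $Q=0$ we have $\rho=E$ and $p+\sigma=S$. Otherwise
\begin{equation}\label{rho}
\rho=\frac{E-S}2+\frac{E+S}2\sqrt{1-\frac{4Q^2}{(E+S)^2}},\qquad p+\sigma=\rho-E+S,
\end{equation}
and the fluid moves with velocity $Q/(\rho+S)$ relative to that observer. We have proved the following.

\medskip\noindent
{\bf Proposition 1.} {\it Let $\nu,\omega,\Phi,\Psi,I$ be smooth functions of $(W,Z)$ on a rectangle in $W>0$, subject only to $dI\wedge d\Phi=dI\wedge d\Psi=0$. Define $\gamma$ and $N$ by (\ref{quad}), $K_a$ by (\ref{K}), and $C^a$ by (\ref{twist}). Wherever $N>0$ and (\ref{eig}) holds, the fields (\ref{g}), (\ref{F}), (\ref{h}) solve (\ref{EM}), (\ref{T}). Conversely, every solution of the form (\ref{g}), (\ref{F}) is obtained in this way near any point where $dW\ne0$.}

\medskip

The solutions of \cite{Y} belong to the subcase $\omega=\Psi=I=0$. A prescribed additional meridional stress $\Pi_{ij}$, as in \cite{SDD}, only replaces $s$ by $s+8\pi\Pi$ in (\ref{quad}). We shall not need one.

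\section{Asymptotically flat models}

Put $x=W^2$ and $y=Z^2$, and call a function {\it regular} if it is smooth in $(x,y)$. The star will occupy the region
\[
\ell=1-x/x_0-y/y_0\ge0,
\]
where $x_0,y_0>0$ are constants. By an {\it exterior} we mean an asymptotically flat electrovacuum solution with $q=1$ and $I=C^a=0$, defined in a neighbourhood of $\{\ell\le0\}$, for which $\nu^e,\omega^e,\Psi^e,\Phi^e/x$ and $\gamma^e/x$ are regular. These conditions express equatorial symmetry and regularity of the axis. The magnetic dipoles of \cite{BGM,MMR} are examples, once their singularities lie inside the surface.

Inside the star we choose any regular $\nu,\omega,\Psi,\Phi/x$ which differ from their exterior counterparts by $O(\ell^{n+2})$ at the surface, for some integer $n\geq0$. The toroidal field is placed on closed field lines. Let ${\cal T}$ be a component of $\{\Phi>\Phi_*\}$ whose closure meets neither the axis nor the surface, and on which $\Psi$ is a smooth function of $\Phi$. In ${\cal T}$ let $I$ be any smooth function of $\Phi$ vanishing for $\Phi\le\Phi_*$, and let $I=0$ elsewhere. We call such a choice {\it interior data}.

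Equation (\ref{K}) is solved by $K_a=-4\int_{\Phi_*}^\Phi I\,dA_a$ in ${\cal T}$ and $K_a=0$ elsewhere. By (\ref{s}), the functions $s_{WW}$, $s_{ZZ}$ and $s_1=s_{WZ}/(WZ)$ are regular, and (\ref{gq}) takes the form
\begin{equation}\label{xy}
\partial_y(\gamma/x)=\tfrac12s_1,\qquad \partial_xN=s_{WW}N-e^{4\gamma}s_{ZZ}.
\end{equation}
In the $(x,y)$ plane the star is a triangle, and both $\partial_x$ and $\partial_y$ are transversal to the side $\ell=0$. We integrate (\ref{xy}) inwards from this side, with initial values $\gamma=\gamma^e$ and $N=e^{4\gamma^e}$. The resulting $\gamma/x$ and $N$ are regular on the whole triangle. Finally, (\ref{twist}) is solved by
\begin{equation}\label{C}
C^a=-\left(\int_W^\infty f^aq\,e^{2\gamma-2\nu}dW'\right)dZ .
\end{equation}
This form vanishes outside the star and near its surface. Near the axis it is $c^a(Z)dZ$ with smooth $c^a$.

Consider first the surface. The exterior also satisfies (\ref{xy}), with coefficients which differ from ours by $O(\ell^{n+1})$. Subtracting the two systems and integrating gives
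\begin{equation}\label{contact}
(\gamma-\gamma^e)/x=O(\ell^{n+2}),\qquad q-1=O(\ell^{n+2}).
\end{equation}
Hence $g$ is $C^1$ and $F$ is continuous across the surface, and $p=0$ there by (\ref{p}).

Consider next the axis. In the coordinates $X_1=W\cos\phi$, $X_2=W\sin\phi$ we have $x\,d\phi=X_1dX_2-X_2dX_1$ and
\[
e^{2\gamma}dW^2+W^2d\phi^2=dX_1^2+dX_2^2+\frac{e^{2\gamma}-1}{x}(X_1dX_1+X_2dX_2)^2 .
\]
Near the axis $F=d(\Psi\Theta^t+\Phi\Theta^\phi)$. Since $\gamma/x$ and $\Phi/x$ are regular, both $g$ and $F$ are smooth there.

Lastly, suppose $\omega=\Psi=0$. Then $s_{ZZ}\ge0$, so the inward integration in (\ref{quad}) keeps $N$ positive. Also $K_t=C^t=Q=0$, so the spacetime is static and (\ref{eig}) holds. We arrive at

\medskip\noindent
{\bf Proposition 2.} {\it Any exterior and any interior data for which $N>0$ and (\ref{eig}) hold determine by quadratures an asymptotically flat solution of (\ref{EM}), (\ref{T}) on $\mathbb R^4$ with that exterior. It has a regular axis, zero surface pressure, and no surface layer of matter, charge or current. In the static case $\omega=\Psi=0$ the two conditions hold automatically, for poloidal and toroidal fields of any strength.}

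\medskip

We now show that the data can be chosen so that the matter is physically acceptable. Take a static perfect fluid star of mass $M$ and radius $R$,
\[
ds_0^2=-e^{2\nu_0}dt^2+\frac{dr^2}{1-2m(r)/r}+r^2(d\theta^2+\sin^2\theta\,d\phi^2).
\]
We call it a {\it background} if $\rho_0$ and $p_0$ are smooth functions of $r^2$ on $[0,R^2]$, $0<p_0<\rho_0$ for $r<R$, $p_0(R)=0$, and $\rho_0/(R-r)^n$ has a positive limit at $R$ for some integer $n\ge0$. The equation of state is otherwise arbitrary. The hydrostatic equations
\begin{equation}\label{TOV}
m'=4\pi r^2\rho_0,\qquad \nu_0'=\frac{m+4\pi r^3p_0}{r(r-2m)},\qquad p_0'=-(\rho_0+p_0)\nu_0'
\end{equation}
show that $p_0$ and $M-m$ vanish at $R$ to order exactly $n+1$.

The background takes the form (\ref{h}) in the coordinates
\begin{equation}\label{WZ}
W=w(r)\sin\theta,\quad Z=z(r)\cos\theta,\qquad w=re^{\nu_0},\quad \frac{z'}{z}=\frac1{r-m+4\pi r^3p_0},
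\end{equation}
with $z(R)=R-M$. Indeed, (\ref{TOV}) gives the orthogonality condition $(1-2m/r)w'z'=wz/r^2$. We have $w',z'>0$, and $w/r$, $z/r$ are positive smooth functions of $r^2$. So $x/w^2+y/z^2=1$ defines $r^2$ as a regular function, and the star is $\ell\ge0$ with $x_0=R(R-2M)$, $y_0=(R-M)^2$.

By (\ref{TOV}) and (\ref{WZ}), the functions $\nu_0,w,z$ differ from their Schwarzschild expressions by $O((R-r)^{n+2})$. Hence $\nu_0-\nu^S=O(\ell^{n+2})$, where $\nu^S(x,y)$ is the Schwarzschild potential in Weyl coordinates. The values of $\gamma$ and $N$ at $\ell=0$ are also the Schwarzschild ones. Thus our construction, applied to $\nu=\nu_0$ and $\omega=\Phi=\Psi=I=0$, returns the background.

Next take a family of exteriors, defined in a fixed neighbourhood of $\{\ell\le0\}$, which depends smoothly on a parameter $\tau$ and equals the Schwarzschild solution of mass $M$ at $\tau=0$. An explicit choice is the uncharged solution (16)--(18) of \cite{MMR}, with angular momentum and magnetic moment equal to arbitrary multiples of $\tau$.\footnote{The numerators and denominators of its potentials are odd in the parameter called $\sigma_-$ there. After this factor is cancelled, the solution is analytic in both moments at the Schwarzschild point.}

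Fix $r_1<r_2<R$, with $r_1$ so close to $R$ that the exteriors are defined for $r\ge r_1$. Let $\chi(r)$ be a smooth function equal to $1$ for $r\le r_1$ and to $0$ for $r\ge(r_1+r_2)/2$. Choose any constant $\Omega_1$, any $\Phi_1$ with $\Phi_1/x$ regular, and any profile $I_1(\Phi_1)$ on a torus ${\cal T}$ as above whose closure lies in $r<r_1$. With $\Omega=\tau\Omega_1$ we set $I=\tau I_1$ and
\begin{align}
\nu&=\nu_0+(1-\chi)(\nu^e-\nu^S),&\omega&=\chi(\Omega-\varpi)+(1-\chi)\omega^e,\nonumber\\
\Phi&=\chi\tau\Phi_1+(1-\chi)\Phi^e,&\Psi&=-\chi\Omega\tau\Phi_1+(1-\chi)\Psi^e.\label{data}
\end{align}
The function $\varpi$ on $r\le r_2$ is still free. We use it to make the rotation rigid.

Let $\zeta=\xi+\Omega\eta$. For $r\le r_1$ we have $\zeta^aA_a=0$, so $i_\zeta F=0$ and $\zeta^af_a=0$. The vector $\zeta$ is an eigenvector of $T^a{}_b$ if and only if $\mu_aT^a{}_b\zeta^b=0$, where $(\mu_t,\mu_\phi)=(-\Omega,1)$. Only the first term of $R^a{}_b$ in (\ref{Ric}) contributes to this contraction, and
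\[
\mu_a\lambda^{ac}(d\lambda_{cb})\zeta^b=(1+V^2)\,d\varpi+2\varpi\,d(\ln W-2\nu),\qquad V=We^{-2\nu}\varpi .
\]
The eigenvector condition is thus $D^i\left(W\mu_a\lambda^{ac}D_i\lambda_{cb}\,\zeta^b\right)=0$, or explicitly
\begin{multline}\label{rigid}
\frac{\partial_W(qW^3\partial_W\varpi)}{W^3}+\frac{2\varpi\,\partial_Wq}{W}
+\frac1W\partial_W\left[qW\left(V^2\partial_W\varpi-4\varpi\,\partial_W\nu\right)\right]\\
+\partial_Z\left[\frac{(1+V^2)\partial_Z\varpi-4\varpi\,\partial_Z\nu}{q}\right]=0 .
\end{multline}
We impose (\ref{rigid}) on the larger region $r\le r_2$, with $\varpi=\Omega$ at $r=r_2$. The coefficient $q$ is computed from the data (\ref{data}), so it depends on $\varpi$. We must check that this dependence loses no derivatives.

Regard $W$ as the radial coordinate of $\mathbb R^4$, so that $r\le r_2$ is an ellipsoid in $\mathbb R^5$. Let ${\cal X}^k$ be the H\"older space $C^{k,1/2}$ of functions on it which depend only on $(W,Z)$ and are even in $Z$. Fix $k\ge1$ and let $\varpi\in{\cal X}^{k+2}$. By (\ref{s}), the functions $s_{WW}$, $s_{ZZ}$ and $s_{WZ}/W$ are polynomials in $\omega$, $W\partial_W\omega$ and $\partial_Z\omega$ with smooth coefficients. They are of class $C^{k+1,1/2}$, and are independent of $\varpi$ outside the support of $\chi$. Integration in $Z$ preserves this class. So does integration in $W$, because
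\[
\int_0^Wu(W',Z)\,W'dW'=W^2\int_0^1u(cW,Z)\,c\,dc .
\]
Hence $\Gamma=\gamma/W^2$, $N$ and $q$ lie in ${\cal X}^{k+1}$ and depend smoothly on $(\tau,\varpi)$ near $(0,0)$. By (\ref{gq}),
\[
\frac{\partial_Wq}{W}=q\left(s_{WW}-q^{-2}s_{ZZ}-4\Gamma-2W\partial_W\Gamma\right)\in{\cal X}^k .
\]
The first term of (\ref{rigid}) is a divergence in $\mathbb R^4$. The third has the form $W^{-1}\partial_W(W^2u)=2u+W\partial_Wu$ with $u\in{\cal X}^{k+1}$. So the left side of (\ref{rigid}) is a smooth map from a neighbourhood of zero in $\mathbb R\times{\cal X}^{k+2}$ to ${\cal X}^k$.

This map vanishes at $\varpi=0$. Its derivative in $\varpi$ at $(0,0)$ is obtained by dropping $V^2$ and inserting the background $q$ and $\nu$. On the background $D^iD_iW=16\pi p_0W$ and $D^i(WD_i\nu_0)=4\pi(\rho_0+3p_0)W$. Up to a positive factor the derivative is therefore
\[
\varpi\ \mapsto\ W^{-3}e^{4\nu_0}D^i\left(W^3e^{-4\nu_0}D_i\varpi\right)-16\pi(\rho_0+p_0)\varpi ,
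\]
which is Hartle's frame dragging operator \cite{Hartle}. On the ellipsoid it is uniformly elliptic, with smooth coefficients and a negative zeroth order term. The Dirichlet problem for such an operator is uniquely solvable in $C^{k+2,1/2}$ for every source in $C^{k,1/2}$ (\cite{GT}, Theorems 6.14 and 6.19). By uniqueness the solution inherits the symmetries of the source. The implicit function theorem now gives, for small $\tau$, a solution $\varpi(\tau)$ of (\ref{rigid}) with the required boundary value and $\varpi(0)=0$. The argument of Proposition 2 applies to the resulting data and gives a metric of class $C^{k+1}$ in the star.

It remains to check the energy conditions, and the delicate place is the surface. For $r\ge r_2$ the data are smooth and differ from the exterior ones only by $\nu-\nu^e=\nu_0-\nu^S=O(\ell^{n+2})$. By (\ref{contact}), the metric differs from the exterior metric by $O(\ell^{n+2})$, while $F$ is the exterior field. Hence $T=O(\ell^n)$, and $p=O(\ell^{n+1})$ by (\ref{p}). Taylor's formula shows that $T/\ell^n$ and $p/\ell^{n+1}$ are jointly continuous in $\tau$ and in the point of the closed star. At $\tau=0$ we have there
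\[
N>0,\qquad Q=\sigma=0,\qquad p_0/\ell^{n+1}>0,\qquad (\rho_0-p_0)/\ell^n>0 .
\]
By compactness, $N$, $p/\ell^{n+1}$ and $(E+S-2|Q|)/\ell^n$ stay positive for small $\tau$. By (\ref{rho}), so do $(\rho-p)/\ell^n$ and $(\rho-|p+\sigma|)/\ell^n$. In particular the timelike eigendirection of $T$ is unique. As $\zeta$ is timelike in the star for small $\tau$, $v$ is parallel to $\zeta$ for $r\le r_1$. This proves

\medskip\noindent
{\bf Proposition 3.} {\it Fix a background, a family of exteriors, a radius $r_1$ arbitrarily close to $R$, data $\Omega_1,\Phi_1,I_1$ as above, and an integer $k\geq 1$. For all sufficiently small $\tau>0$ there is an asymptotically flat solution of (\ref{EM}), (\ref{T}) with the given exterior and the following properties.

(i) The metric is $C^{k+1}$ in the star, including the axis, and there are no surface layers.

(ii) Inside the star $0<p<\rho$ and $|p+\sigma|<\rho$, and $p=0$ on the surface.

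(iii) For $r\le r_1$ the fluid rotates rigidly with angular velocity $\tau\Omega_1$ and satisfies the ideal magnetohydrodynamic condition $F_{\mu\nu}v^\nu=0$. Its poloidal flux is $\tau\Phi_1$ and its toroidal field is $\tau I_1/W$.}

\medskip

Since $\Phi_1$ and $I_1$ are free, the ratio of toroidal to poloidal field is unrestricted. Equation (\ref{rigid}) is the only step which is not a quadrature, and it is needed only for (iii). Properties (i) and (ii) also hold with $\varpi=0$, and in the static case $\varpi=0$ solves (\ref{rigid}). Taking $F=0$ and the Kerr exterior, we obtain sources of the slowly rotating Kerr metric whose only anisotropy is $\sigma$.

\section{Explicit exact solution with isotropic pressure}

We start from the explicit solution of \cite{Y}. Let $B_0=2b$ be the field on the axis, and define $\beta$ by $\tan\beta=br\sin\theta$. That solution is
\begin{align}
ds^2&=\frac1{\cos^4\beta}\left(-e^{2\nu_0}dt^2+\frac{dr^2}{1-2m/r}+r^2d\theta^2\right)+\frac{\sin^2\beta\cos^2\beta}{b^2}(d\phi+C^\phi)^2,\nonumber\\
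\Phi&=b^{-1}\sin^2\beta,\label{Ysol}
\end{align}
with $C^\phi=I=0$ and
\[
\rho_Y=\rho_0\cos^4\beta,\qquad p_Y=p_0\cos^4\beta,\qquad \sigma_Y=-2(\rho_0-p_0)\sin^2\beta\cos^4\beta .
\]
We now switch on functions $I(\beta)$ and $K_\phi(\beta)$ obeying (\ref{K}), with $K_t=0$. We keep $\lambda$, $h$ and $\Phi$ fixed, so (\ref{TF}) still holds. From (\ref{Ric}) and (\ref{TEM}),
\begin{equation}\label{shift}
\rho-\rho_Y=p-p_Y=-\frac{I^2}{8\pi W^2}-\frac{f^2}{32\pi},\qquad
\sigma=\sigma_Y+\frac{I^2}{4\pi W^2}+\frac{f^2}{8\pi}.
\end{equation}
This gives mixed-field versions of (\ref{Ysol}) for every background and every $B_0$.

The new terms in $\sigma$ are positive, while $\sigma_Y$ is negative. Since $W=b^{-1}e^{\nu_0}\tan\beta$, they cancel exactly when
\begin{equation}\label{iso}
I^2+\frac{b^2K_\phi^2}{2\sin^2\beta\cos^2\beta}=\frac{\kappa^2}{b^2}\sin^4\beta\cos^2\beta,\qquad \kappa^2=8\pi(\rho_0-p_0)e^{2\nu_0}.
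\end{equation}
We therefore need $\kappa$ to be constant. This is the case for the equation of state
\begin{equation}\label{eos}
p_0=\rho_sHe^{2H},\qquad \rho_0=\rho_s(1+H)e^{2H},\qquad H\ge0,
\end{equation}
with surface density $\rho_s>0$. Indeed $dp_0/dH=\rho_0+p_0$, so (\ref{TOV}) gives $H=\nu_0(R)-\nu_0(r)$ and $\kappa^2=8\pi\rho_s(1-2M/R)$.

The matter (\ref{eos}) is causal, since $dp_0/d\rho_0=(1+2H)/(3+2H)$. At low pressure it reduces to the bag model of quark matter, $p_0\approx(\rho_0-\rho_s)/3$. Because $\rho_s>0$, every central pressure gives a regular background of finite radius \cite{RS}.

We solve (\ref{iso}) by writing
\begin{equation}\label{IK}
I=\frac\kappa b\sin^2\beta\cos\beta\cos\alpha,\qquad K_\phi=-\frac{\sqrt2\,\kappa}{b^2}\sin^3\beta\cos^2\beta\sin\alpha .
\end{equation}
Then (\ref{K}) reduces to an equation for $\alpha(\beta)$ which contains no parameters:
\begin{equation}\label{alpha}
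\frac{d\alpha}{d\beta}=4\sqrt2-(3\cot\beta-2\tan\beta)\tan\alpha,\qquad\alpha(0)=0 .
\end{equation}
It has the form $\beta\alpha'={\cal F}(\beta,\alpha)$, with ${\cal F}$ analytic, ${\cal F}(0,0)=0$ and $\partial_\alpha{\cal F}(0,0)=-3$. As $-3$ is not a positive integer, the Briot-Bouquet theorem \cite{Hille} gives a unique analytic solution near $\beta=0$. By uniqueness it is odd, and $\alpha=\sqrt2\beta+O(\beta^3)$. For $0<\tan^2\beta\le2/3$ the coefficient $3\cot\beta-2\tan\beta$ has a positive lower bound. So $\alpha'>0$ at $\alpha=0$ and $\alpha'<0$ near $\alpha=\pi/2$, and the solution extends over this whole range with $0<\alpha<\pi/2$.

Put $\bar W=r\sin\theta$ and $\bar Z=r\cos\theta$, and orient the meridional plane by $dr\wedge d\theta$. Then (\ref{twist}) is solved by
\begin{equation}\label{Cphi}
C^\phi=\sqrt2\,\kappa b\left(\int_0^{\bar W}\frac{e^{-\nu_0}}{\sqrt{1-2m/r}}\,\frac{\sin\alpha}{\cos^3\beta}\,d\bar W'\right)d\bar Z ,
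\end{equation}
where the integral is taken at fixed $\bar Z$. The toroidal field is
\[
\frac IW=\sqrt{8\pi\rho_s}\;e^H\sin\beta\cos^2\beta\cos\alpha .
\]
The coefficient in (\ref{Cphi}) is smooth and even in $\bar W$, and $(I/W)\epsilon$ is a smooth even multiple of $d(\bar W^2)\wedge d\bar Z$. Hence the axis remains regular. Substitution in (\ref{shift}) gives $\sigma=0$ and
\begin{align}
p&=\rho_se^{2H}\cos^4\beta\,(H-U),\qquad \rho=\rho_se^{2H}\cos^4\beta\,(1+H-U),\label{prho}\\
U&=\sin^2\beta\left(1-\tfrac12\sin^2\alpha\right).\nonumber
\end{align}

The surface of the star is $H(r)=U(\beta)$. From (\ref{alpha}),
\[
\frac{U'(\beta)}{\sin^2\beta}=2\cot\beta\cos^2\alpha-4\sqrt2\sin\alpha\cos\alpha+(4\cot\beta-2\tan\beta)\sin^2\alpha .
\]
This quadratic form in $(\cos\alpha,\sin\alpha)$ has determinant $8\cot^2\beta-12$, so it is positive for $0<\tan^2\beta<2/3$. If $b^2R^2<2/3$, the function $H-U$ therefore has negative radial derivative for $0<r\le R$. It is positive at the centre and nonpositive at $r=R$, so it has exactly one zero on each ray. We have obtained

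\medskip\noindent
{\bf Proposition 4.} {\it For every background with equation of state (\ref{eos}) and every $B_0$ with $0<B_0R<\sqrt{8/3}$, formulas (\ref{Ysol}) and (\ref{IK})--(\ref{prho}) give a static interior solution of the Einstein-Maxwell equations with an isotropic, perfectly conducting fluid and a mixed magnetic field. It is regular on the axis and is bounded by a smooth closed surface $r=r_s(\theta)\le R$ on which $p=0$. Inside this surface $0<p<\rho$.}

\medskip

For $R=10$ km the proposition covers fields up to about $5\times10^{18}$ G. On each flux surface the fluid obeys (\ref{eos}) exactly, with $H$ replaced by $H-U$ and $\rho_s$ by $\rho_se^{2U}\cos^4\beta=\rho_s[1+O(\beta^4)]$. The background equation of state is thus preserved up to terms of order $B_0^4$. For weak fields, the toroidal field at the equator of the surface is $\sqrt{2\pi\rho_s}\,RB_0$, which is comparable to $B_0$ for a compact star.

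To find the shape we expand $H=U$ near $r=R$, which gives
\[
r_s=R\left[1-\left(\frac RM-2\right)b^2R^2\sin^2\theta\right]+O(b^4).
\]
Up to $O(b^4)$, the equatorial and polar circumferences in the metric (\ref{Ysol}) are
\[
L_e=2\pi R\left[1-\left(\frac RM-1\right)b^2R^2\right],\qquad L_p=2\pi R\left[1+\frac12\left(3-\frac RM\right)b^2R^2\right].
\]
The star is prolate, with surface ellipticity
\[
\varepsilon_{surf}=\frac{L_e-L_p}{L_p}=-\frac18\left(1+\frac RM\right)B_0^2R^2+O(B_0^4).
\]

\section{Conclusion}

We have integrated the Einstein-Maxwell-hydrodynamic equations of \cite{Y} with rotation and mixed magnetic fields included. This settles the two extensions proposed there. It also yields asymptotically flat magnetars which satisfy the dominant energy condition, and an explicit mixed-field interior with no anisotropy.

The results have three limitations. As in \cite{Y}, the equation of state is prescribed for the background, while $\rho$, $p$ and $\sigma$ of the magnetized star are outputs. The range of $\tau$ in Proposition 3 is shown to be nonempty but is not estimated. The solution of Proposition 4 is an interior solution only: its current crosses the surface, and we have not matched it to an exterior. A natural next problem is to use the free functions of Proposition 2 to combine isotropy with asymptotic flatness.

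\end{document}
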